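\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vb}{\mathbf b}
\newcommand{\vU}{\mathbf U}
\newcommand{\vV}{\mathbf V}
\newcommand{\R}{\mathbb R}
\newcommand{\tS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\esup}{\operatorname*{ess\,sup}}
\newcommand{\ri}{\mathrm i}
\newcommand{\itO}{\int_0^\tau\!\!\int_\Omega}
\title{Ekman layers and scale interactions\\ in compressible rotating fluids}
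\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weak solutions of the barotropic Navier--Stokes system in a rotating slab, with Mach and Rossby numbers $\ep$, isotropic viscosity $\mu_\ep\to0$, and ill-prepared data. Feireisl and Novotn\'y identified the quasi-geostrophic limit for regular data and slipping walls. We extend their theorem to square integrable data with bounded potential vorticity, and to no-slip walls when the adiabatic exponent is at least $3$. For no-slip walls and $\mu_\ep\sim\ep$, the limit is the quasi-geostrophic equation with Ekman damping, provided the Reynolds number of the Ekman layer is below an absolute constant. The waves may be arbitrarily large. For $\mu_\ep\gg\ep$, all the energy is dissipated instantly. The main tool is a boundary layer whose thickness is adapted to the density.
\end{abstract}

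\tableofcontents

\section{Introduction}

The \emph{density} $\vr$ and the \emph{velocity} $\vu$ of a compressible viscous fluid rotating about the axis $\omega=[0,0,1]$ obey the system
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1\ep\vr\,\omega\times\vu+\frac1{\ep^2}\nabla p(\vr)=\mu_\ep\Div\tS(\nabla\vu)+\vr\nabla G,\label{i2}
\end{gather}
where $\tS(\nabla\vu)=\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I$. The Rossby and Mach numbers equal $\ep\to0$, and the Reynolds number $1/\mu_\ep$ tends to infinity. The fluid fills the slab $\Omega=\R^2\times(0,1)$, with $\vr\to1$ and $\vu\to0$ at infinity. We write $x=[x_h,x_3]$; the subscript $h$ always refers to horizontal components. On $\partial\Omega$ we impose either the \emph{complete slip} condition
\begin{equation}\label{slip}
u_3=0,\qquad[\tS(\nabla\vu)\mathbf n]_{\rm tan}=0,
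\end{equation}
or the \emph{no-slip} condition
\begin{equation}\label{noslip}
\vu=0 .
\end{equation}
The data are \emph{ill-prepared}: $\vr(0)=1+\ep\vr^{(1)}_{0,\ep}$ and $\vu(0)=\vu_{0,\ep}$, where
\begin{equation}\label{data}
\vr^{(1)}_{0,\ep}\ \text{is bounded in }L^\infty(\Omega),\qquad[\vr^{(1)}_{0,\ep},\vu_{0,\ep}]\to[\vr^{(1)}_0,\vu_0]\ \text{in }X=L^2(\Omega;\R^4).
\end{equation}

Earlier work on this limit falls into three groups.
\begin{itemize}
\item\textsc{Slipping walls.} The limit with fixed viscosity was obtained in \cite{FGN}. Feireisl and Novotn\'y \cite{FN} let $\mu_\ep\to0$. For $p\sim\vr^\gamma$, $\gamma>3/2$, and $[\vr_0^{(1)},\vu_0]\in W^{2,2}\times W^{3,2}$, they proved convergence to the inviscid quasi-geostrophic equation, strongly in $L^1_{\rm loc}$. Other scalings and generalized solutions of the Euler system are treated in \cite{FN2,NT,Ch}. For strong solutions in the whole space see \cite{FLM}.

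\item\textsc{No-slip walls, incompressible fluids.} Ekman layers form and damp the limit flow. Grenier and Masmoudi \cite{GM} justified this for well-prepared data, and Masmoudi \cite{Ma} for general data; see also \cite{CDGG}. For isotropic viscosity of order $\ep$ these energy methods need a smallness condition. It is replaced by a spectral stability condition in \cite{MR}. The layer is unstable when its Reynolds number is large \cite{DG}.

\item\textsc{No-slip walls, compressible fluids.} The results known to us are those of Bresch, Desjardins and G\'erard-Varet \cite{BDG} and of Bocchi, Fanelli and Prange \cite{BFP}. Both concern well-prepared data and an anisotropic viscosity whose horizontal part does not vanish. For that viscosity the existence of weak solutions has to be assumed.
\end{itemize}

This paper treats no-slip walls for the system (\ref{i1}), (\ref{i2}) itself, with isotropic vanishing viscosity and ill-prepared data. The limit is described by
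\begin{equation}\label{QG}
\partial_t\Pi+\vv_h\cdot\nabla_h\Pi+\sqrt2\,\kappa\,\Delta_hq=0,\qquad\Pi=\Delta_hq-q,\qquad\vv=[-\partial_2q,\partial_1q,0].
\end{equation}
Here $\kappa=\lim\sqrt{\mu_\ep/\ep}$ under (\ref{noslip}) and $\kappa=0$ under (\ref{slip}). The introduction of \cite{FN} anticipates that no-slip walls bring the fluid to rest unless the viscosity is anisotropic. We show, for $\gamma\ge3$, that this is true if $\mu_\ep\gg\ep$ and false if $\mu_\ep\sim\ep$. For slipping walls, we replace the regularity hypothesis of \cite{FN} by boundedness of the potential vorticity $\Pi$, and we obtain asymptotics in the energy norm, uniformly in time.

As in \cite{FN}, we use the relative entropy inequality. The new difficulty is the term
\begin{equation}\label{bad}
\itO\vr\,\vw\otimes\vw:\nabla\vb ,
\end{equation}
where $\vw$ is the error in the velocity and $\vb$ is the Ekman layer, with $|\nabla\vb|\sim1/\ep$. If $\vr$ is bounded, Hardy's inequality controls (\ref{bad}) by the dissipation. For weak solutions no such bound is known, and the energy allows $\vr$ to be large on cells of the size of the layer. We use the renormalized continuity equation to show that these cells are rare at every scale. Near them, the momentum equation lets us replace $\vb$ by another layer with the same trace and the same mass flux. The new layer takes up the trace closer to the wall and carries the flux further from it. Solenoidal boundary correctors go back to Kato \cite{Ka}; see \cite{Su} for compressible flows. A dyadic decomposition of the wall that depends on the solution was used by Vasseur and Yang \cite{VY} to bound the wall stress of incompressible flows. Ours is driven by the density.

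Section \ref{m} states the results, and Section \ref{r} collects the consequences of the energy inequality. Section \ref{d} constructs the waves and their boundary layers. Section \ref{b} contains the estimate of (\ref{bad}). The proofs are completed in Section \ref{c}.

\section{Preliminaries, main results}\label{m}

Throughout, $\nabla G\in L^2\cap L^\infty(\Omega)$, and $p\in C[0,\infty)\cap C^2(0,\infty)$ satisfies
\begin{equation}\label{press}
p(0)=0,\quad p'>0,\quad p'(1)=1,\quad\lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}\in(0,\infty)\quad\text{for some }\gamma>1 .
\end{equation}
Define $H$ by $H''(\vr)=p'(\vr)/\vr$ and $H(1)=H'(1)=0$, and let
\[
E_\ep=\int_\Omega\Big(\frac12\vr|\vu|^2+\frac1{\ep^2}H(\vr)\Big).
\]
A pair $[\vr,\vu]$ is a \emph{finite energy weak solution} on $(0,T)$ if the following hold.
\begin{itemize}
\item We have $\vr\ge0$, $E_\ep\in L^\infty(0,T)$ and $\vu\in L^2(0,T;W^{1,2}(\Omega))$. On $\partial\Omega$, $u_3=0$ under (\ref{slip}) and $\vu=0$ under (\ref{noslip}).
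\item Equations (\ref{i1}), (\ref{i2}) and the initial conditions hold weakly. The test functions are smooth and compactly supported in $[0,T)\times\overline\Omega$. Those for (\ref{i2}) satisfy the boundary condition just imposed on $\vu$.
\item For a.a. $\tau\in(0,T)$, with $E_\ep(0)$ the energy of the data,
\begin{equation}\label{EI}
\mathfrak D(\tau):=E_\ep(0)-E_\ep(\tau)-\mu_\ep\itO\tS(\nabla\vu):\nabla\vu+\itO\vr\nabla G\cdot\vu\ \ge0 .
\end{equation}
\end{itemize}
The existence theory of Lions and Feireisl provides such solutions for $\gamma>3/2$; see \cite{NS}. Our results apply to every one of them.

\subsection{Limit system}

Let $\mathcal N\subset X$ be the space of \emph{geostrophic} states $[q,\vv]$, with $q\in W^{1,2}(\R^2)$ and $\vv$ as in (\ref{QG}). Let $\cP$ be the orthogonal projection onto $\mathcal N$. Testing against elements of $\mathcal N$ shows that $\cP[f,\mathbf f]=[q,\vv]$ is determined by
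\begin{equation}\label{proj}
\Delta_hq-q=\int_0^1(\curl_h\mathbf f_h-f)\,dx_3,\qquad\|[q,\vv]\|_X=\|\Delta_hq-q\|_{W^{-1,2}(\R^2)} .
\end{equation}
(The curl is printed with the opposite sign in the arXiv version of \cite{FN}.) We set
\[
[q_0,\vv_0]=\cP[\vr_0^{(1)},\vu_0],\qquad\Pi_0=\Delta_hq_0-q_0 .
\]
The next statement is a variant of Yudovich's theorem \cite{Yu}.

\begin{Proposition}\label{PQG}
Let $\kappa\ge0$ and $\Pi_0\in L^2\cap L^\infty(\R^2)$. Then (\ref{QG}) has a unique weak solution with $\Pi(0)=\Pi_0$ and $\Pi\in L^\infty(0,T;L^2\cap L^\infty)$. It satisfies $\|\Pi(t)\|_{L^k}\le\|\Pi_0\|_{L^k}$ for $2\le k\le\infty$, and $\|\vv(t)\|_{L^\infty}\le c\|\Pi_0\|_{L^\infty}$ with an absolute constant $c$.
\end{Proposition}

\begin{proof}
We have $q=-K*\Pi$, where the Bessel kernel satisfies $K\ge0$, $\int K=1$ and $\nabla K\in L^1$. The equation reads
\[
\partial_t\Pi+\vv_h\cdot\nabla_h\Pi+\sqrt2\kappa\,\Pi=\sqrt2\kappa\,K*\Pi .
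\]
With $K$ mollified, it is solved by iteration along characteristics. Duhamel's formula and $\int K=1$ give the bounds on $\Pi$, and $\nabla K\in L^1$ gives the bound on $\vv$. Hence $q$ is bounded in $L^\infty(0,T;W^{2,2})$ and $\partial_tq$ in $L^\infty(0,T;W^{1,2})$. By local compactness of $\vv$ we can remove the mollification.

For two solutions, $y=\|q_1-q_2\|_{W^{1,2}}^2$ satisfies $y'\le2\int|\nabla\vv_1||\vv_1-\vv_2|^2\le Ck\,y^{1-1/k}$ for all $k\ge2$, because $\|\nabla\vv_1\|_{L^k}\le Ck$. Letting $k\to\infty$ gives $y=0$.
\end{proof}

\subsection{Main results}

The waves are described by a contraction semigroup $\mathcal S_\ep(t)$ on $\mathcal N^\perp$, defined in (\ref{semi}). For $\kappa=0$ it is the solution operator of
\begin{equation}\label{ac}
\ep\partial_ts+\Div\vV=0,\qquad\ep\partial_t\vV+\omega\times\vV+\nabla s=0,\qquad V_3|_{\partial\Omega}=0 .
\end{equation}
For $\kappa>0$, each mode of (\ref{ac}) is damped at an explicit rate.

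\begin{Theorem}\label{T1}
There is an absolute constant $c_*>0$ with the following property. Assume (\ref{data}), (\ref{press}), $\mu_\ep\to0$ and $\Pi_0\in L^2\cap L^\infty(\R^2)$. Let $[q,\vv]$ be the solution of (\ref{QG}) with $q(0)=q_0$. Let $[\vr_\ep,\vu_\ep]$ be finite energy weak solutions on $(0,T)$ in one of the following cases:
\begin{itemize}
\item[\rm(S)] the boundary condition is (\ref{slip}), $\gamma>1$, and $\kappa=0$;
\item[\rm(N)] the boundary condition is (\ref{noslip}), $\gamma\ge3$, $\sqrt{\mu_\ep/\ep}\to\kappa\in(0,\infty)$, and
\begin{equation}\label{small}
\|\vv\|_{L^\infty((0,T)\times\R^2)}\le c_*\kappa .
\end{equation}
\end{itemize}
Put $[s_\ep,\vV_\ep](t)=\mathcal S_\ep(t)[\vr^{(1)}_0-q_0,\vu_0-\vv_0]$. Then, as $\ep\to0$,
\[
\esup_{(0,T)}\Big(\Big\|\frac{\vr_\ep-1}\ep-q-s_\ep\Big\|_{(L^2+L^{\min\{2,\gamma\}})(\Omega)}+\big\|\sqrt{\vr_\ep}\,\vu_\ep-\vv-\vV_\ep\big\|_{L^2(\Omega)}\Big)\to0 .
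\]
Moreover, $[s_\ep,\vV_\ep]\to0$ in $L^\infty(\tau,T;L^2(B))$ for every $\tau>0$ and every bounded $B\subset\Omega$. In particular, $(\vr_\ep-1)/\ep\to q$ and $\sqrt{\vr_\ep}\,\vu_\ep\to\vv$ strongly on bounded sets, uniformly for $t\ge\tau$.
\end{Theorem}

\begin{Theorem}\label{T2}
Assume (\ref{data}), (\ref{press}) with $\gamma\ge3$, $\mu_\ep\to0$ and $\mu_\ep/\ep\to\infty$. Then finite energy weak solutions under the no-slip condition satisfy
\[
\esup_{t\in(\tau,T)}E_\ep(t)\to0\quad\text{for every }\tau>0 .
\]
\end{Theorem}

Case (S) contains the main theorem of \cite{FN}, whose hypotheses give $\Pi_0\in W^{2,2}(\R^2)$. In case (N), the quotient $\|\vv\|_{L^\infty}/\kappa$ is the Reynolds number of the Ekman layer. By Proposition \ref{PQG}, (\ref{small}) holds for all $T$ if $\|\Pi_0\|_{L^\infty}/\kappa$ is below an absolute constant. The component of the data in $\mathcal N^\perp$ need be neither small nor regular, and no rate is required in (\ref{data}).

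We do not obtain the no-slip results for $3/2<\gamma<3$. The condition $\gamma\ge3$ makes $\vr|\vu|^2/{\rm dist}(x,\partial\Omega)$ integrable, which rules out a convective flux of momentum through the wall; we do not know if it is necessary. We also leave open the case where (\ref{small}) fails, including $\mu_\ep\ll\ep$. The results of \cite{BDG,BFP} concern a different viscosity and are not contained in ours.

\section{Relative entropy, uniform bounds}\label{r}

We often omit the index $\ep$. The symbol $o(1)$ denotes a quantity that vanishes as $\ep\to0$, uniformly in $\tau\in[0,T]$, when all other parameters are fixed.

\subsection{Relative entropy inequality}

Write $f(\vr|r)=f(\vr)-f'(r)(\vr-r)-f(r)$. Let $[s,\vU]\in W^{1,\infty}(0,T;W^{k,2}(\Omega))$ for all $k$, where $\vU$ satisfies the boundary condition imposed on test functions and $\ep s$ is uniformly small. Define $r$ by $H'(r)=\ep s$, so that $r=1+\ep s+O(\ep^2s^2)$. Set
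\[
\vw=\vu-\vU,\qquad\cE=\int_\Omega\Big(\frac12\vr|\vw|^2+\frac1{\ep^2}H(\vr|r)\Big).
\]
Test (\ref{i2}) with $\vU$ and (\ref{i1}) with $|\vU|^2/2$ and $H'(r)$, and combine the results with (\ref{EI}). This is the computation of \cite{FJN}, used in \cite[Section 3.1]{FN}. Keeping the defect $\mathfrak D$, we obtain for a.a. $\tau$
\begin{equation}\label{REI}
\begin{aligned}
\cE(\tau)&+\mathfrak D(\tau)+\mu\itO\tS(\nabla\vw):\nabla\vw\\
=\cE(0)&-\itO\Big(\vr\,\vw\otimes\vw:\nabla\vU+\frac{p(\vr|r)}{\ep^2}\Div\vU+\mu\,\tS(\nabla\vU):\nabla\vw\Big)\\
&-\itO\vr\vw\cdot\Big(\partial_t\vU+\vU\cdot\nabla\vU+\frac{\omega\times\vU+\nabla s}\ep-\nabla G\Big)\\
&-\itO\frac{\vr-r}\ep\Big(\partial_ts+\vU\cdot\nabla s+\frac{p'(r)}\ep\Div\vU\Big).
\end{aligned}
\end{equation}

\subsection{Uniform bounds}

Let $1_{\rm ess}$ be the indicator of $\{1/2\le\vr\le2\}$, and $1_{\rm res}=1-1_{\rm ess}$. For $r$ close to $1$, (\ref{press}) gives
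\begin{equation}\label{coer}
H(\vr|r)\asymp|\vr-r|^2\,1_{\rm ess}+(1+\vr^\gamma)1_{\rm res},\qquad|p(\vr|r)|\le cH(\vr|r).
\end{equation}
We have $\int\vr|\nabla G|^2\le c(1+\ep^2E_\ep)$ and $\tS(\nabla\vu):\nabla\vu=\frac12|\tS(\nabla\vu)|^2$. Thus (\ref{EI}) and Gronwall's lemma yield
\begin{equation}\label{UB}
\esup_{(0,T)}\int_\Omega\Big(\vr|\vu|^2+\frac{|\vr-1|^2}{\ep^2}1_{\rm ess}+\frac{1+\vr^\gamma}{\ep^2}1_{\rm res}\Big)+\mu\int_0^T\!\!\int_\Omega|\tS(\nabla\vu)|^2\le c .
\end{equation}
For $\vw\in W^{1,2}_0(\Omega)$ we have Korn's and Hardy's inequalities
\begin{equation}\label{KH}
\int_\Omega\tS(\nabla\vw):\nabla\vw\ge\int_\Omega|\nabla\vw|^2,\qquad\Big\|\frac\vw{x_3}\Big\|_{L^2}+\Big\|\frac\vw{1-x_3}\Big\|_{L^2}\le4\|\nabla\vw\|_{L^2}.
\end{equation}
In case (N), therefore,
\begin{equation}\label{UBN}
\ep\int_0^T\!\!\int_\Omega|\nabla\vu|^2\le c,\qquad\esup_{(0,T)}\int_\Omega\big(|\vr-1|^2+\vr^31_{\vr>2}\big)\le c\ep^2 .
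\end{equation}

\subsection{Convergence, part I}

\begin{Lemma}\label{Lweak}
Under either boundary condition, if $F\in L^\infty(0,T;X)$ and $\cP F=0$, then
\[
\itO1_{\rm ess}\Big[\frac{\vr-1}\ep,\vr\vu\Big]\cdot F=o(1).
\]
\end{Lemma}

\begin{proof}
By (\ref{UB}), the essential part of $[(\vr-1)/\ep,\vr\vu]$ is bounded in $L^\infty(0,T;X)$, and the residual part is $O(\ep)$ in $L^\infty(0,T;L^1)$. Let $[\vr^{(1)},\mathbf m]$ be a weak limit. Equation (\ref{i1}) gives $\Div\mathbf m=0$ and $m_3|_{\partial\Omega}=0$. Equation (\ref{i2}), multiplied by $\ep$, gives $\omega\times\mathbf m+\nabla\vr^{(1)}=0$. Hence $[\vr^{(1)},\mathbf m]\in\mathcal N$ for a.a. $t$, and the integral tends to zero for each $\tau$. It is Lipschitz in $\tau$ uniformly in $\ep$, so the convergence is uniform.
\end{proof}

\section{Dispersive estimates and Ekman layers}\label{d}

\subsection{The wave propagator}

Let $\cB[s,\vV]=[\Div\vV,\ \omega\times\vV+\nabla s]$ and $J[a_1,a_2]=[-a_2,a_1]$. With the boundary condition $V_3=0$, the operator $\cB$ is skew-adjoint on $X$, with kernel $\mathcal N$. The horizontal Fourier transform turns it into operators $\cB(\xi)$ on $L^2(0,1;\mathbb C^4)$.

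Fix $\xi\ne0$. For $k=0,\pi,2\pi,\dots$, the vectors with $[s,\vV_h]$ proportional to $\cos kx_3$ and $V_3$ proportional to $\sin kx_3$ form an invariant subspace. Its dimension is $4$, or $3$ if $k=0$. These subspaces span the whole space. The eigenvalues $\ri\lambda$ are given by
\begin{equation}\label{disp}
\lambda^4-(1+|\xi|^2+k^2)\lambda^2+k^2=0 ,
\end{equation}
as in \cite[Section 4.2]{FN}. For $\lambda\ne0$, a unit eigenvector is
\[
\Phi=[\Phi_0,\Phi_h,\Phi_3]=c(\xi)\Big[\cos kx_3,\ \frac{(\ri\lambda+J)\,\ri\xi}{1-\lambda^2}\cos kx_3,\ \frac{\ri k}\lambda\sin kx_3\Big],\qquad c(\xi)>0 .
\]
For $\lambda=0$ it is $c(\xi)[1,\ri J\xi,0]$. We need three consequences of (\ref{disp}).
\begin{itemize}
\item $\lambda\ne\pm1$, because $\xi\ne0$.
\item Every eigenvalue of $\cB(\xi)$ is simple. Indeed, the roots in $\lambda^2$ are distinct for fixed $k$, and $\lambda$ determines $k$.
\item Each \emph{branch} $(\lambda,\Phi)$ is smooth in $\xi\ne0$. If $\lambda\ne0$, then $\lambda$ is a function of $|\xi|$ with nonvanishing derivative.
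\end{itemize}

The matrix $J-\ri\lambda$ is skew-Hermitian and invertible. Let $M$ be its principal square root. It is normal, and its eigenvalues have argument $\pm\pi/4$. Put
\[
a^j=\Phi_h(\xi,j)\quad(j=0,1),\qquad\Gamma(\xi)=\kappa\sum_{j=0,1}\langle Ma^j,a^j\rangle .
\]
Since $a^j\ne0$, we have ${\rm Re}\,\Gamma>0$ when $\kappa>0$. The nonzero branches span $\mathcal N^\perp$, and we define
\begin{equation}\label{semi}
\mathcal S_\ep(t)\int_{\R^2}e^{\ri\xi\cdot x_h}\alpha(\xi)\Phi\,d\xi=\int_{\R^2}e^{\ri\xi\cdot x_h-\ri\lambda t/\ep-\Gamma t}\alpha(\xi)\Phi\,d\xi .
\end{equation}
This is a contraction semigroup. It preserves real functions, by the symmetry $(\xi,\lambda)\mapsto(-\xi,-\lambda)$. The real part of (\ref{semi}) with $\alpha\in C_c^\infty(\R^2\setminus\{0\})$ will be called a \emph{packet}.

\subsection{Decay estimates}

Qualitative decay is enough for our purpose.

\begin{Lemma}\label{Ldec}
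For a nonzero branch,
\[
\sup_{x_h}\Big|\int_{\R^2}e^{\ri\xi\cdot x_h-\ri\lambda t}f(\xi)\,d\xi\Big|\to0\quad\text{as }t\to\infty,
\]
uniformly for $f$ in compact subsets of $L^1(\R^2)$.
\end{Lemma}

\begin{proof}
By density it suffices to take $f=g(|\xi|)e^{\ri n\arg\xi}$ with $g\in C_c^\infty(0,\infty)$. The modulus of the integral is then $2\pi|\int_0^\infty e^{-\ri\lambda(z)t}J_n(z|x_h|)g(z)z\,dz|$, where $J_n$ is the Bessel function. For $|x_h|\ge L$ this is $O(L^{-1/2})$. For $|x_h|\le L$ it is at most $C(L)/t$, by an integration by parts.
\end{proof}

\subsection{Boundary layer correctors}\label{corr}

In this subsection we are in case (N). The construction follows the pattern of \cite{Ma,CDGG}. Let
\[
\ell=\sqrt{\ep\mu},\qquad\text{so that}\quad\ell/\ep\to\kappa,\quad\mu/\ell\to\kappa .
\]
Put $d_0=x_3$, $d_1=1-x_3$ and $d=\min\{d_0,d_1\}$. We call $f$ a \emph{layer term} if $\|f(t,\cdot,x_3)\|_{L^2\cap L^\infty(\R^2)}\le Ce^{-\vartheta d/\ell}$ with $C$ and $\vartheta>0$ independent of $\ep$. Layer terms are bounded and tend to zero in $L^\infty(0,T;L^2(\Omega))$.

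Fix a smooth function $\theta$ with $\theta=1$ on $[0,1/4]$ and $\theta=0$ on $[1/2,\infty)$. To a field $\Psi$ with two components we associate the solenoidal field
\[
\cC\Psi=[\partial_3\Psi,\,-\Div_h\Psi].
\]
Given $M$, $a^0$ and $a^1$, define
\begin{equation}\label{Ek}
\begin{gathered}
\Psi^j=(-1)^j\ell\,\theta(d_j)M^{-1}e^{-Md_j/\ell}a^j,\qquad\vb=\cC(\Psi^0+\Psi^1),\\
Z=-\sum_{j=0,1}(-1)^j\theta(d_j)M^{-1}a^j .
\end{gathered}
\end{equation}
Then $\vb+\ell\,\cC Z=[-a^j,0]$ on $\{x_3=j\}$. Since $M^2=J-\ri\lambda$ and $\mu/\ell^2=1/\ep$, we have
\begin{equation}\label{Ekeq}
\ep^{-1}(\cB-\ri\lambda)[0,\vb]=[0,\mu\Delta\vb]+\text{layer terms}.
\end{equation}

\medskip\noindent\textbf{Packets.} We use (\ref{Ek}) for each $\xi\in\supp\alpha$, with $\nabla_h=\ri\xi$. The term $\ell\,\cC Z$ produces in (\ref{ac}) the error
\[
F=\kappa(\cB(\xi)-\ri\lambda)[0,\cC Z],
\]
where $\cB(\xi)$ acts as a differential expression. The eigenvalue equation gives $\ri\xi\Phi_0(\xi,j)=-M^2a^j$, and $(M^2)^*=-M^2$. Integrating by parts in $x_3$, we find
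\[
\langle F,\Phi\rangle_{L^2(0,1)}=\kappa\Big[-\ri\xi\cdot Z\ \overline{\Phi_0}\Big]_{x_3=0}^{x_3=1}=-\kappa\sum_j\langle M^{-1}a^j,M^2a^j\rangle=\Gamma .
\]
As $\ri\lambda$ is simple, $F-\Gamma\Phi$ lies in the closure of the range of $\cB(\xi)-\ri\lambda$.

The domain of $\cB(\xi)$ is $W^{1,2}\times L^2\times L^2\times W^{1,2}_0$. Hence smooth vectors whose velocity part has compact support in $(0,1)$ form a core. Given $\eta>0$, we can thus find such a vector $Y(\xi,\cdot)$ with
\[
\|(\cB(\xi)-\ri\lambda)Y+F-\Gamma\Phi\|_{L^2(0,1)}<\eta .
\]
By continuity and compactness of $\supp\alpha$, we may take $Y$ piecewise constant in $\xi$, with finitely many values.

The \emph{corrected packet} is obtained by replacing $\Phi$ in the packet with
\[
\Phi+[0,\vb+\ell\,\cC Z]+\ep Y .
\]
Its velocity vanishes on $\partial\Omega$. By (\ref{Ekeq}) and Plancherel's theorem, its image under $\partial_t+\ep^{-1}\cB$ is $[0,\mu\Delta\vb]$ plus an error. The error is bounded uniformly in $\ep$, and its norm in $L^\infty(0,T;X)$ is at most $c(\alpha)\eta+o(1)$.

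\medskip\noindent\textbf{Geostrophic states.} For a smooth time-dependent $[q,\vv]\in\mathcal N$, we use (\ref{Ek}) in the physical variables, with $\lambda=0$, $M=(I+J)/\sqrt2$ and $a^j=\vv_h$. The velocity $\vv+\vb+\ell\,\cC Z$ vanishes on $\partial\Omega$, and
\[
(\partial_t+\ep^{-1}\cB)[q,\vv+\vb+\ell\,\cC Z]=[\partial_tq,\ \partial_t\vv+\mathbf f+\mu\Delta\vb]+\text{layer terms}+o(1).
\]
Here $o(1)$ is meant in $L^\infty(0,T;L^2\cap L^\infty)$, and $\mathbf f=\kappa[J\partial_3Z,0]$. Since $J\vv_h=-\nabla_hq$,
\begin{equation}\label{pump}
\int_0^1\mathbf f_h\,dx_3=2\kappa M\vv_h=\sqrt2\kappa(\vv_h-\nabla_hq),\qquad\int_0^1\curl_h\mathbf f_h\,dx_3=\sqrt2\kappa\,\Delta_hq .
\end{equation}

\subsection{Initial data decomposition}\label{ans}

Fix a small $\delta_0>0$. From now on, constants $c$ are independent of $\ep$ and $\delta_0$, while constants $C$ may depend on $\delta_0$.

We mollify the solution of (\ref{QG}) in $x_h$ at a scale that grows with time, in the spirit of the losing estimates of \cite{BC}. With a standard mollifier $\varsigma_\delta$, let
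\begin{equation}\label{delta}
[q_\delta,\vv_\delta,\Pi_\delta](t)=\varsigma_{\delta(t)}*[q,\vv,\Pi](t),\qquad\delta(t)=\delta_0^{\exp(-k_0t)} .
\end{equation}
The constant $k_0$ will be chosen independently of $\delta_0$. We take $\delta_0$ so small that $L(t):=|\log\delta(t)|\ge1$ on $[0,T]$. Note that $\delta'=k_0L\delta$.

Next, choose a finite sum $[\hat s,\hat\vV]$ of packets on nonzero branches whose initial value is within $\delta_0$ of $[\vr_0^{(1)}-q_0,\vu_0-\vv_0]$ in $X$. In case (N), add the correctors of Section \ref{corr} to $[q_\delta,\vv_\delta]$ and to each packet, with $\eta$ small enough. We obtain
\[
[s,\vU]=[q_\delta,\vv_\delta]+[\hat s,\hat\vV]+[0,\vb]+\ep\hat Y ,
\]
where $\vb$ now denotes the sum of all the layers and $\ep\hat Y$ collects the other correctors. Put $t_\ep=\ep^{9/10}$. The pair $[s,\vU]$ is admissible in (\ref{REI}) and has the following properties.
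\begin{itemize}
\item[(A1)] The functions $[q_\delta,\vv_\delta]$, $[\hat s,\hat\vV]$ and $\hat Y$ are bounded in $L^\infty(0,T;W^{k,2})$ for all $k$. By Lemma \ref{Ldec}, $[\hat s,\hat\vV]\to0$ in $L^\infty(t_\ep,T;W^{1,\infty})$.
\item[(A2)] $\Div\vb=0$, and $\vb$, $\nabla_h\vb$, $\ell\,\partial_3\vb$ and $\ell^2\Delta\vb$ are layer terms.
\item[(A3)] $(\partial_t+\ep^{-1}\cB)[s,\vU]=[\partial_tq_\delta,\ \partial_t\vv_\delta+\mathbf f+\mu\Delta\vb]+e$, where $|e|\le C$ and $\|e\|_{L^\infty(0,T;X)}\le\delta_0+o(1)$.
\end{itemize}
In case (S), $\vb$, $\hat Y$, $\mathbf f$ and $e$ vanish. In both cases $\vU$ is bounded, $\cE\le C$, and $\mu\int_0^T\!\int_\Omega|\nabla\vU|^2\le C$.

\section{The convective term in the boundary layer}\label{b}

We are in case (N), with $\vw=\vu-\vU$. We treat the wall $x_3=0$; the other one is symmetric. By (\ref{KH}) and (\ref{UBN}),
\begin{equation}\label{Har}
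\int_0^T\!\!\int_\Omega\Big(|\nabla\vu|^2+|\nabla\vw|^2+\frac{|\vu|^2+|\vw|^2}{x_3^2}\Big)\le\frac C\ep .
\end{equation}

\begin{Proposition}\label{Pkey}
Let $\Psi=\Psi_\ep$ vanish for $x_3\ge1/2$. Suppose that, for some $\vartheta,A>0$, all $i\le1$, $j\le2$, $k\ge0$, and all small $\ep$,
\begin{align}
\|\partial_t^i\partial_3^j\Psi(t,\cdot,x_3)\|_{W^{k,2}(\R^2)}&\le C_k\,\ell^{1-i-j}e^{-\vartheta x_3/\ell}&&\text{for }0\le t\le T,\label{H1}\\
|\partial_3^j\Psi(t,x)|&\le A\,\ell^{1-j}e^{-\vartheta x_3/\ell}&&\text{for }t_\ep\le t\le T.\label{H2}
\end{align}
Then, with a constant $c(\vartheta)$ depending only on $\vartheta$,
\[
\Big|\itO\vr\,\vw\otimes\vw:\nabla\cC\Psi\Big|\le c(\vartheta)A\,\ell\itO|\nabla\vw|^2+o(1).
\]
\end{Proposition}

\begin{proof}
Let $\Psi_0$ and $\Psi_1$ be the traces of $\Psi$ and $\partial_3\Psi$ on $\{x_3=0\}$. We shall replace $\Psi$ by a potential $\tilde\Psi$ with the same two traces. Then $\phi=\cC(\Psi-\tilde\Psi)$ is solenoidal and vanishes on $\partial\Omega$.

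\medskip\noindent\textbf{Step 1: the cost of the replacement.}
For such a field $\phi$ and an interval $I\subset(0,T)$, put $\phi^*=|\partial_t\phi|+|\nabla\phi|+|\phi|/\ep$ and
\[
N_I(\phi)=\ep^{-\frac12}\|x_3\phi^*\|_{L^2(I\times\Omega)}+\ep^{\frac12}\|x_3\phi^*\|_{L^\infty(I\times\Omega)}+\ep^{\frac12}\|\nabla\phi\|_{L^2(I\times\Omega)}+\sup_{t\in I}\|\phi\|_{L^2\cap L^4(\Omega)} .
\]
We claim that
\begin{equation}\label{transfer}
\Big|\int_I\!\int_\Omega\vr\,\vw\otimes\vw:\nabla\phi\Big|\le CN_I(\phi).
\end{equation}
First, $\vr\le1+|\vr-1|$, together with (\ref{UBN}) and (\ref{Har}), gives
\begin{equation}\label{lin}
\int_I\!\int_\Omega\vr(|\vu|+|\vw|)\phi^*\le C\ep^{-1/2}\big(\|x_3\phi^*\|_{L^2}+\ep\|x_3\phi^*\|_{L^\infty}\big)\le CN_I(\phi).
\end{equation}
Since $\vw\otimes\vw=\vu\otimes\vu-\vu\otimes\vU-\vU\otimes\vw$ and $\vU$ is bounded, it remains to estimate $\int_I\!\int_\Omega\vr\vu\otimes\vu:\nabla\phi$.

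Test (\ref{i2}) with $\phi$ on $I$. The pressure drops out. The terms containing $\partial_t\phi$ and the Coriolis force are covered by (\ref{lin}). The viscous term is at most $C\ep^{1/2}\|\nabla\phi\|_{L^2}$. The force and the terms at the endpoints of $I$ are bounded by $C\sup_I\|\sqrt\vr\,\phi\|_{L^2}\le C\sup_I\|\phi\|_{L^2\cap L^4}$. This proves (\ref{transfer}) for almost all endpoints, and by continuity for all.

\medskip\noindent\textbf{Step 2: the initial time layer.}
On $I=(0,\min\{\tau,t_\ep\})$ take
\[
\tilde\Psi=\theta(x_3/R)(\Psi_0+x_3\Psi_1),\qquad R=\ep^{4/5}.
\]
By (\ref{H1}), the norms of $\phi$ and $\ep\phi^*$ in $L^2\cap L^\infty(\R^2)$ are at most $C(e^{-\vartheta x_3/\ell}+1_{x_3<R})$. Hence
\[
N_I(\phi)\le C\Big((R/\ep)^{3/2}t_\ep^{1/2}+R\ep^{-1/2}+(Rt_\ep/\ep)^{1/2}+R^{1/4}\Big)\le C\ep^{3/20}.
\]
Moreover, $|\nabla\cC\tilde\Psi|\le C/R$, so that
\[
\int_I\!\int_\Omega\vr|\vw|^2|\nabla\cC\tilde\Psi|\le Ct_\ep/R=C\ep^{1/10}.
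\]
Thus this interval contributes $o(1)$. From now on $I=(t_\ep,\tau)$.

\medskip\noindent\textbf{Step 3: dense cubes are rare.}
Let $R_j=2^j\ell$ for $j\in\mathbb Z$, and define $m$ by $\ep^{3/5}\le R_m<2\ep^{3/5}$. For $j\le m$, tile the space of variables $(t,x_h)$ by cubes $Q=I_Q\times K_Q$ of side $R=R_j$; these form generation $j$. Put $\vr^\sharp=(\vr-2)_+$. We call $Q$ \emph{dense} if
\begin{equation}\label{dense}
\esup_{t\in I_Q\cap(0,T)}\|\vr^\sharp(t)\|_{L^{3/2}(K_Q\times(0,R))}>\Lambda_j:=R^{13/12}\max\{R,\ell\}.
\end{equation}
Generation $m$ has no dense cubes for small $\ep$, since $\int_\Omega(\vr^\sharp)^{3/2}\le C\ep^2$ and $\Lambda_m^{3/2}\ge\ep^{15/8}$. We claim that the number $n_j$ of dense cubes of generation $j$ satisfies
\begin{equation}\label{count}
n_jR_j^3\max\{R_j/\ell,\ \ell/R_j\}\le CR_j^{1/24}.
\end{equation}

Extend $[\vr,\vu]$ by zero outside $\Omega$. The extension solves (\ref{i1}) in $(0,T)\times\R^3$, with $\vr\in L^\infty(0,T;L^3_{\rm loc})$ and $\vu\in L^2(0,T;W^{1,2})$. By the DiPerna--Lions theory (\cite{DL}, \cite[Chapter 6]{NS}),
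\[
\partial_t\beta(\vr)+\Div(\beta(\vr)\vu)+(\vr\beta'(\vr)-\beta(\vr))\Div\vu=0
\]
for every $\beta\in C^1[0,\infty)$ with $|\beta'(z)|\le c(1+z^{1/2})$. We take $\beta(\vr)=(\vr^\sharp)^{3/2}$. Both $\beta$ and $|\vr\beta'-\beta|$ are bounded by a multiple of $f=\vr^{3/2}1_{\vr>2}$. With $g=f(|\vu|/x_3+|\nabla\vu|)$, the bounds (\ref{UBN}) and (\ref{Har}) give
\begin{equation}\label{fg}
\int_0^T\!\!\int_\Omega f^2\le C\ep^2,\qquad\int_0^T\!\!\int_\Omega g\le C\ep^{1/2}.
\end{equation}

Let $I^*\subset(0,T)$ be an interval of length $R$ containing $I_Q\cap(0,T)$. Let $K^*$ be the double of $K_Q$, and $Q^*=I^*\times K^*\times(0,2R)$. Choose a cut-off $\psi(x)$ equal to $1$ on $K_Q\times(0,R)$, supported in $K^*\times[0,2R]$, with $|\nabla\psi|\le c/R\le2c/x_3$. The function $y(t)=\int_\Omega\beta(\vr)\psi$ satisfies $|y'|\le c\int_{K^*\times(0,2R)}g$. Comparing $y$ with its mean over $I^*$, we find for a dense cube
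\[
\Lambda_j^{3/2}\le\frac cR\int_{Q^*}f+c\int_{Q^*}g\le cR\|f\|_{L^2(Q^*)}+c\int_{Q^*}g .
\]
One of the last two terms is at least $\Lambda_j^{3/2}/2$, and the sets $Q^*$ have bounded overlap. Thus (\ref{fg}) implies
\[
n_j\le C\big(\ep^2R^2\Lambda_j^{-3}+\ep^{1/2}\Lambda_j^{-3/2}\big).
\]
For $R\le\ell$, the left-hand side of (\ref{count}) is therefore at most $C(R^{3/4}+R^{3/8})$. For $\ell\le R\le R_m$, it is at most $C(\ep R^{-1/4}+\ep^{-1/2}R^{7/8})$; in this range $\ep\le CR$ and $\ep^{-1/2}\le CR^{-5/6}$. This proves (\ref{count}).

\medskip\noindent\textbf{Step 4: the adapted layer.}
For $j\le m$ choose a smooth function $\chi_j(t,x_h)$ with values in $[0,1]$, equal to $1$ near the dense cubes of generation $j$, such that
\[
|\supp\chi_j|\le cn_jR_j^3,\qquad|\nabla^i_{t,x_h}\chi_j|\le cR_j^{-i}\quad(i=1,2).
\]
The constants here are absolute, and $\chi_m=0$. For a large integer $n$ define
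\begin{align*}
\alpha_0&=\prod_{i=0}^m(1-\chi_i),&\alpha_j&=\chi_{j-1}\prod_{i=j}^m(1-\chi_i)&&(1\le j\le m),\\
\alpha_{-n}&=(1-\alpha_0)\prod_{-n<i<0}\chi_i,&\alpha_j&=(1-\alpha_0)(1-\chi_j)\prod_{j<i<0}\chi_i&&(-n<j\le-1).
\end{align*}
These functions have the following properties.
\begin{itemize}
\item By telescoping, $\sum_{j\ge1}\alpha_j=\sum_{j\le-1}\alpha_j=1-\alpha_0$.
\item $|\nabla^i_{t,x_h}\alpha_j|\le cR_j^{-i}$ for $i\le2$, with absolute $c$, because the scales form a geometric sequence.
\item For $j>-n$, the function $\alpha_j$ vanishes near the dense cubes of generation $j$. The function $\alpha_0$ vanishes near those of all generations $0,\dots,m$.
\item By (\ref{count}), $|\supp\alpha_{-1}|\le|\supp(1-\alpha_0)|\le CR_m^{1/24}$, and
\begin{equation}\label{supp}
|\supp\alpha_j|\max\{R_j/\ell,\ \ell/R_j\}\le CR_j^{1/24}\qquad\text{for }j\ne0,-1 .
\end{equation}
\end{itemize}
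Now set
\[
\tilde\Psi=\alpha_0\Psi+\sum_{j\ne0}\tilde\Psi_j,\qquad\tilde\Psi_j=\begin{cases}\alpha_j\,\theta(x_3/R_j)\,\Psi_0,&1\le j\le m,\\[2pt]\alpha_j\,\theta(x_3/R_j)\,x_3\Psi_1,&-n\le j\le-1.\end{cases}
\]
By the first property, $\tilde\Psi$ has the traces $\Psi_0$ and $\Psi_1$. We have
\[
\phi=\cC(\Psi-\tilde\Psi)=\phi_0-\sum_{j\ne0}\phi_j,\qquad\phi_0=\cC\big((1-\alpha_0)\Psi\big),\qquad\phi_j=\cC\tilde\Psi_j .
\]
From (\ref{H1}) we obtain
\[
\phi_0^*\le C\ell^{-1}e^{-\vartheta x_3/\ell}\,1_{\supp(1-\alpha_0)},\qquad\phi_j^*\le CR_j^{-1}1_{x_3<R_j}\,1_{\supp\alpha_j}\quad(j\ne0),
\]
and $\|\phi_j(t)\|_{L^2\cap L^4}\le CR_j^{1/4}$ for all $j$. Summing a geometric series gives $x_3\phi^*\le C$. For $j\ne0$,
\[
\ep^{-1}\|x_3\phi_j^*\|_{L^2}^2+\ep\|\nabla\phi_j\|_{L^2}^2\le C|\supp\alpha_j|\Big(\frac{R_j}\ep+\frac\ep{R_j}\Big).
\]
For $j=0$ the left-hand side is at most $C|\supp(1-\alpha_0)|$. We take square roots, use (\ref{supp}) and sum over $j$. The result is
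\begin{equation}\label{Nsmall}
N_I(\phi)\le C\big(R_m^{1/48}+\ep^{1/2}\big)=o(1),\qquad\text{uniformly in }n .
\end{equation}

\medskip\noindent\textbf{Step 5: the convective term of the adapted layer.}
Put
\[
g_j=\frac\ell{R_j\max\{R_j,\ell\}},\qquad\text{so that}\quad g_j\le\frac\ell{R_j^2},\qquad g_j\Lambda_j=\ell R_j^{1/12}.
\]
Let $t\ge t_\ep$. By (\ref{H1}) and (\ref{H2}),
\[
|\nabla^2\tilde\Psi_j|\le(cA+CR_m)\,g_j1_{x_3<R_j},\qquad|\nabla^2(\alpha_0\Psi)|\le(cA+CR_m)\,\ell^{-1}e^{-\vartheta x_3/\ell},
\]
with absolute $c$. Indeed, the terms in which a horizontal derivative falls on $\Psi$, $\Psi_0$ or $\Psi_1$ gain a factor $R_j\le R_m$. Furthermore,
\[
\ell^{-1}e^{-\vartheta x_3/\ell}\le c(\vartheta)\sum_{j=0}^mg_j1_{x_3<R_j}+\ell^{-1}e^{-\vartheta R_m/\ell},
\]
and the last term tends to zero. For $j>-n$, let $G_j$ be the union of the cubes of generation $j$ that are not dense. Let $G_{-n}$ be the whole space. The support properties of the $\alpha_j$ give
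\begin{equation}\label{grad}
|\nabla\cC\tilde\Psi|\le\big(c(\vartheta)A+o(1)\big)\sum_{j=-n}^mg_j\,1_{G_j}(t,x_h)\,1_{x_3<R_j}+o(1).
\end{equation}

We multiply (\ref{grad}) by $\vr|\vw|^2$ and integrate over $I\times\Omega$. The last term contributes $o(1)$. In the sum we use $\vr\le2+\vr^\sharp$.

The sum in (\ref{grad}) is at most $c\ell/x_3^2$. By (\ref{KH}) and (\ref{Har}), the constant $2$ therefore contributes at most
\[
c(\vartheta)A\,\ell\int_I\!\int_\Omega|\nabla\vw|^2+o(1).
\]

On a box $K_Q\times(0,R_j)$ the field $\vw$ vanishes on the bottom face. Hence $\|\vw\|_{L^6}\le c\|\nabla\vw\|_{L^2}$ on the box, with a scale invariant constant. For $j>-n$, H\"older's inequality and the failure of (\ref{dense}) on $G_j$ give
\[
g_j\int_0^T\!\!\int_\Omega1_{G_j}1_{x_3<R_j}\,\vr^\sharp|\vw|^2\le c\,g_j\Lambda_j\int_0^T\!\!\int_\Omega|\nabla\vw|^2\le CR_j^{1/12}.
\]
The sum of these terms over $j$ is at most $CR_m^{1/12}=o(1)$.

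Finally, for $j=-n$,
\[
\frac1{R_{-n}}\int_0^T\!\!\int_{x_3<R_{-n}}\vr^\sharp|\vw|^2\le\int_0^T\|\vr^\sharp\|_{L^3}\|\vw\|_{L^6}\Big\|\frac\vw{x_3}\Big\|_{L^2(\{x_3<R_{-n}\})}dt .
\]
For fixed $\ep$, this tends to zero as $n\to\infty$ by dominated convergence. We choose $n=n(\ep)$ so that it is at most $\ep$. These estimates, together with (\ref{transfer}) and (\ref{Nsmall}), complete the proof.
\end{proof}

\section{Convergence, part II}\label{c}

We apply (\ref{REI}) to the pair $[s,\vU]$ of Section \ref{ans}.

\subsection{Initial data}

Since $q_0\in W^{2,2}(\R^2)$, mollification changes $[q_0,\vv_0]$ by at most $c\delta_0$ in $X$. The correctors tend to zero in $X$. By (\ref{data}) and (\ref{coer}),
\[
\cE(0)\le c\delta_0^2+o(1).
\]

\subsection{Viscosity}\label{visc}

By (A1) and (\ref{UB}),
\[
\mu\itO\tS(\nabla(\vU-\vb)):\nabla\vw=\frac\mu2\itO\tS(\nabla(\vU-\vb)):\tS(\nabla\vw)=O(\sqrt\mu).
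\]
In case (N) we have $-\mu\int_\Omega\tS(\nabla\vb):\nabla\vw=\mu\int_\Omega\Delta\vb\cdot\vw$. We combine this with the term $-\mu\int_\Omega\vr\vw\cdot\Delta\vb$ that (A3) produces in (\ref{REI}). By (A2), $\mu d|\Delta\vb|\le C$, so
\[
\Big|\mu\itO(1-\vr)\,\vw\cdot\Delta\vb\Big|\le C\|\vr-1\|_{L^2}\|\vw/d\|_{L^2}\le C\ep^{1/2}.
\]

\subsection{Convective terms}

We have $\|\nabla^2(K*\varsigma_\delta)\|_{L^1}\le c|\log\delta|$, and hence $\|\nabla\vv_\delta\|_{L^\infty}\le cL$. By (A1) and (A2), both $\nabla(\hat\vV+\ep\hat Y)$ and $\Div\vU$ tend to zero in $L^1(0,T;L^\infty)$. Using (\ref{coer}), we get
\[
\itO\Big(\vr|\vw|^2|\nabla(\vU-\vb)|+\frac{|p(\vr|r)|}{\ep^2}|\Div\vU|\Big)\le c\int_0^\tau L\,\cE\,dt+o(1).
\]

In case (N) we apply Proposition \ref{Pkey} to each layer (\ref{Ek}). All of them satisfy (\ref{H1}).

For the two layers of $\vv_\delta$, (\ref{H2}) holds with $\vartheta=1/2$ and $A=c\|\vv\|_{L^\infty}$, where $c$ is absolute.

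For the layers of a packet, take $\vartheta>0$ strictly below the real parts of the eigenvalues of $M$ on $\supp\alpha$. Then $\ell^{j-1}e^{\vartheta x_3/\ell}\partial_3^j\Psi$ is an oscillatory integral as in Lemma \ref{Ldec}, at time $t/\ep$, with amplitude in a fixed compact subset of $L^1$. Since $t_\ep/\ep\to\infty$, (\ref{H2}) holds with $A$ as small as we wish. These layers therefore contribute $o(1)$.

Recall that $\mu/\ell\to\kappa$. If the absolute constant $c_*$ in (\ref{small}) is small enough, we conclude that
\[
\Big|\itO\vr\,\vw\otimes\vw:\nabla\vb\Big|\le\mu\itO|\nabla\vw|^2+o(1).
\]
By (\ref{KH}), the first term is absorbed by the left-hand side of (\ref{REI}).

\subsection{Estimating the remaining terms}

By (A3), what is left of the last two integrals in (\ref{REI}) is
\begin{equation}\label{rest}
-\itO\Big[\frac{\vr-r}\ep,\vr\vw\Big]\cdot(F_\delta+e+\tilde e),
\end{equation}
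where
\begin{gather*}
F_\delta=\big[\partial_tq_\delta,\ \partial_t\vv_\delta+\vv_\delta\cdot\nabla\vv_\delta+\mathbf f-\nabla G\big],\\
\tilde e=\Big[\vU\cdot\nabla s+\frac{p'(r)-1}\ep\Div\vU,\ \vU\cdot\nabla\vU-\vv_\delta\cdot\nabla\vv_\delta\Big].
\end{gather*}

\medskip\noindent\textbf{Step 1.}
Since $U_3=0$ on $\partial\Omega$ and $\partial_3U_3$ is bounded, we have $|U_3|\le Cd$. Hence $\vU\cdot\nabla\vb$ is a layer term. Also $\vv_\delta\cdot\nabla q_\delta=0$ and $|p'(r)-1|\le c\ep|s|$. It follows from (A1) and (A2) that $\tilde e$ is bounded and tends to zero in $L^1(0,T;X)$.

The functions $F_\delta$ and $e$ are bounded as well. The residual part of the first factor in (\ref{rest}) is $O(\ep)$ in $L^\infty(0,T;L^1)$. Up to $o(1)$, we may thus replace this factor by
\[
W=1_{\rm ess}\Big[\frac{\vr-r}\ep,\vr\vw\Big],\qquad\|W\|_X^2\le c\,\cE .
\]
The pair $1_{\rm ess}[(r-1)/\ep,\vr\vU]$ converges weakly to $[q_\delta,\vv_\delta]\in\mathcal N$. Together with Lemma \ref{Lweak}, this gives $\int_0^\tau\langle W,F_\delta-\cP F_\delta\rangle\,dt=o(1)$. Therefore (\ref{rest}) is at most
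\[
c\int_0^\tau\sqrt\cE\,\big(\|\cP F_\delta\|_X+\delta_0\big)\,dt+o(1).
\]

\medskip\noindent\textbf{Step 2.}
By (\ref{proj}) and (\ref{pump}), $\|\cP F_\delta\|_X$ is the norm in $W^{-1,2}(\R^2)$ of
\[
\partial_t\Pi_\delta+\vv_\delta\cdot\nabla\Pi_\delta+\sqrt2\kappa\Delta_hq_\delta=\delta'\,(\partial_\delta\varsigma_\delta)*\Pi+\Div_h\big(\vv_\delta\Pi_\delta-\varsigma_\delta*(\vv\Pi)\big).
\]
Here we used (\ref{QG}). The kernel $\partial_\delta\varsigma_\delta$ is the divergence of a kernel bounded in $L^1$, so the first term has norm at most $c\delta'\|\Pi\|_{L^2}$. For the second, write
\[
\vv_\delta\Pi_\delta-\varsigma_\delta*(\vv\Pi)=\int_{\R^2}\varsigma_\delta(y)\big(\vv_\delta(x_h)-\vv(x_h-y)\big)\Pi(x_h-y)\,dy .
\]
Its $L^2$ norm is at most $c\delta\|\nabla\vv\|_{L^2}\|\Pi\|_{L^\infty}$. Consequently,
\[
\|\cP F_\delta\|_X+\delta_0\le c(1+k_0)L\delta .
\]

\medskip\noindent\textbf{Step 3.}
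Collecting the estimates and using Young's inequality, we obtain
\[
\cE(\tau)\le c\delta_0^2+o(1)+c_1\int_0^\tau L\,\cE\,dt+c(1+k_0)^2\int_0^\tau L\delta^2\,dt ,
\]
where $c_1$ depends on neither $k_0$ nor $\delta_0$. Choose $k_0=c_1$ in (\ref{delta}). Then $\exp(c_1\int_t^\tau L)=\delta(\tau)/\delta(t)$ and $L\delta=\delta'/k_0$. Gronwall's lemma gives
\[
\limsup_{\ep\to0}\ \esup_{(0,T)}\cE\le c\,\delta(T)^2 .
\]

The semigroup $\mathcal S_\ep$ is a contraction, so in $L^\infty(0,T;X)$ we have
\[
\big\|[s,\vU]-[q+s_\ep,\vv+\vV_\ep]\big\|\le c\,\delta(T)+o(1).
\]
Also, $(\sqrt\vr-1)\vU$ and $(r-1)/\ep-s$ tend to zero in $L^\infty(0,T;L^2)$. If $\gamma\ge2$, then $\cE$ controls $\|(\vr-r)/\ep\|_{L^2}^2$. If $\gamma<2$, it controls the essential part, and the residual part is $O(\ep^{2/\gamma-1})$ in $L^\gamma$. Since $\delta(T)\to0$ as $\delta_0\to0$, the first assertion of Theorem \ref{T1} follows.

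The second assertion follows from (A1), because $[s_\ep,\vV_\ep]$ stays within $\delta_0$ of $[\hat s,\hat\vV]$ in $X$. Theorem \ref{T1} is proved.\qed

\subsection{Proof of Theorem \ref{T2}}

Now $\sigma=\sqrt{\ep/\mu}\to0$, and $\ell=\sigma\mu=\ep/\sigma\to0$. In the time variable $t/\sigma$, the system becomes
\begin{gather*}
\partial_t\vr+\sigma\Div(\vr\vu)=0,\\
\partial_t(\vr\vu)+\sigma\Div(\vr\vu\otimes\vu)+\frac1\ell\vr\,\omega\times\vu+\frac1{\ell\ep}\nabla p(\vr)=\ell\Div\tS(\nabla\vu)+\sigma\vr\nabla G .
\end{gather*}
Since $\ep\le\ell$, the bounds (\ref{UBN}) hold on every fixed interval $(0,S)$ of the new time, with $\ell$ in place of $\ep$.

We use Section \ref{corr} with $(\ep,\mu,\kappa)$ replaced by $(\ell,\ell,1)$. The construction of corrected packets did not use $\lambda\ne0$, so we include the zero branch. Given $\delta_0$, approximate $[\vr_0^{(1)},\vu_0]$ within $\delta_0$ in $X$ by the initial value of a finite sum of packets. On the supports of their amplitudes, ${\rm Re}\,\Gamma$ has a positive lower bound. Hence there is $S>1$ such that the sum has norm at most $\delta_0$ for $t\ge S-1$. Let $[s,\vU]$ be the sum of the corrected packets, and keep $H'(r)=\ep s$.

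In the new time variable, (\ref{REI}) changes as follows. The viscosity $\mu$ becomes $\ell$. The factor $1/\ep$ in front of $\omega\times\vU+\nabla s$ and of $p'(r)\Div\vU$ becomes $1/\ell$. The terms containing $\vr\vw\otimes\vw$, $p(\vr|r)$, $\vU\cdot\nabla\vU$, $\vU\cdot\nabla s$ and $\nabla G$ are multiplied by $\sigma$. Since also $(p'(r)-1)/\ell=O(\sigma)$, all the nonlinear terms and the force contribute $o(1)$, except possibly for
\begin{equation}\label{sig}
\sigma\itO\vr\,\vw\otimes\vw:\nabla\vb .
\end{equation}

To estimate (\ref{sig}), we run the proof of Proposition \ref{Pkey} with $\ell$ in place of $\ep$. Here (\ref{H2}) holds with some finite $A$, by (\ref{H1}). The equations enter that proof only twice. In Step 1, the momentum equation now gives (\ref{transfer}) with the factor $\sigma$ on the left. In Step 3, the continuity equation gives the bound on $y'$ with an extra factor $\sigma\le1$. Thus (\ref{sig}) is at most $C\sigma+o(1)=o(1)$ in modulus.

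The viscous terms are treated as in Section \ref{visc}. The error of the corrected packets contributes at most $\delta_0^2+o(1)$ if $\eta$ is small enough. Hence
\[
\cE+\mathfrak D\le c\delta_0^2+o(1)\quad\text{a.e. on }(0,S).
\]
By (\ref{coer}), $E_\ep\le c\,\cE+c\|[s,\vU]\|_X^2$. Returning to the original time, we can therefore choose $t'\in(\sigma(S-1),\sigma S)$ such that
\[
E_\ep(t')+\mathfrak D(t')\le c\delta_0^2+o(1).
\]
Since $\cP[0,\nabla G]=0$, Lemma \ref{Lweak} and (\ref{UB}) show that the work of the force in (\ref{EI}) is $o(1)$ on $[0,T]$. The dissipation integral is nondecreasing in time. For a.a. $t>t'$, (\ref{EI}) then gives
\[
E_\ep(t)\le E_\ep(t')+\mathfrak D(t')+o(1)\le c\delta_0^2+o(1).
\]
As $t'\to0$ and $\delta_0$ is arbitrary, Theorem \ref{T2} is proved.\qed

\end{document}
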